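\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.8em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\length}{length}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\cT}{\mathcal T}

\title[Kaplansky's problem and prime spectra of UFDs]{Kaplansky's problem and prime spectra of unique factorization domains}
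\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Kaplansky's problem on the prime spectra of Noetherian rings has no Borel solution: the countable two-dimensional posets that occur as such spectra form a complete analytic set. More precisely, we attach a poset \(X_\Lambda\) to each countable linear order \(\Lambda\) with a least element. If \(\Lambda\) is not well ordered, then \(X_\Lambda\) is the spectrum of a regular unique factorization domain (UFD). Otherwise it is the spectrum of no Noetherian ring and of no Krull domain. For countable two-dimensional posets with a least element and of finite character, we solve the problem by an explicit criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Order \(\Spec R\) by inclusion, and call a poset a \emph{Noetherian spectrum} if it is isomorphic to \(\Spec R\) for a Noetherian ring \(R\). Around 1950 Kaplansky asked which posets are Noetherian spectra; see the survey \cite{WW}. For arbitrary rings, Hochster characterized the spectra as topological spaces \cite{Hochster}, and Lewis realized every finite poset \cite{Lewis}. In the Noetherian case the principal ideal theorem imposes restrictions, and McAdam found others \cite{McAdam}. On the other hand, Heitmann showed that every finite poset is a saturated subset of a Noetherian spectrum \cite{Heitmann}, and Colbert and Loepp showed that the ring can be a UFD \cite{ColbertLoepp}.

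The answer is known in dimension at most one \cite{Colbert,Li}. In dimension two, R.~Wiegand axiomatized \(\Spec\Z[x]\) \cite{RWiegand}, and Heinzer and S.~Wiegand treated polynomial rings over countable semilocal one-dimensional domains \cite{HeinzerWiegand}. S.~Wiegand characterized the countable spectra of two-dimensional semilocal Noetherian domains \cite{SWiegand}. Colbert realized a large class of posets with finitely many elements of height two \cite{Colbert}, and Li recently disproved the conjecture of \cite{WW} on the semilocal case \cite{Li}. The general problem has remained open even for countable posets of dimension two.

The same question can be asked about Krull domains and UFDs that need not be Noetherian. In their solution of Bouvier's conjecture, Tran, Vo, and Nguyen determined the possible lengths of prime chains in polynomial rings over such domains. The sequences \((\dim R[X_1,\ldots,X_n])_{n\ge0}\) are described by explicit inequalities, and for \(\dim R=2\) they depend on two parameters \cite[Theorem~1.1 and Corollary~7.4]{TVN}. We show that the posets of primes themselves admit no comparable description, either for these domains or for Noetherian rings.

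To make this precise, regard the partial orders on \(\N\) as a closed subspace of \(\{0,1\}^{\N\times\N}\). A countable list of conditions that quantify over elements and finite subsets, such as the axioms in \cite{RWiegand,SWiegand}, defines a Borel set. So does any sentence of the infinitary logic \(L_{\omega_1\omega}\). If we also allow conditions that forbid infinite configurations, such as chain conditions, the resulting set is coanalytic. A complete analytic set is neither Borel nor coanalytic \cite{Kechris}. Proving that a set is complete analytic is a standard way to settle a classification problem in the negative; compare \cite{FRW}.

In a poset of dimension at most two with a least element \(\eta\), we call the elements of height one \emph{curves} and those of height two \emph{points}. We write \(x\in C\) when the point \(x\) lies above the curve \(C\), and \(C\cap D\) for the set of common points of two curves. A \emph{surface poset} is a countable poset of this kind in which \(C\cap D\) is finite whenever \(C\ne D\). By Hochster's theorem, every surface poset is the spectrum of some domain.

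\begin{theorem}\label{thm:main}
There is a continuous map \(\Lambda\mapsto X_\Lambda\), from linear orders on \(\N\) with least element \(0\) to two-dimensional surface posets, for which the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Lambda\) is not well ordered.
\item \(X_\Lambda\) is the spectrum of a countable regular UFD containing \(\Q\).
\item \(X_\Lambda\) is the spectrum of a Noetherian ring.
\item \(X_\Lambda\) is the spectrum of a Krull domain.
\end{enumerate}
\end{theorem}

The rings in (iii) and (iv) may have any cardinality and any characteristic.

\begin{corollary}[Kaplansky's problem]\label{cor:kaplansky}
The partial orders on \(\N\) that are two-dimensional Noetherian spectra form a complete analytic set. For each of the classes of Noetherian rings, regular domains, Krull domains, UFDs, and Noetherian UFDs, the set of countable two-dimensional spectra is not coanalytic. In particular, it is not Borel and is not defined by a sentence of \(L_{\omega_1\omega}\).
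\end{corollary}

Every curve of \(X_\Lambda\) has infinitely many points. Some curves of this kind are needed. Say that a surface poset has \emph{finite character} if each curve has only finitely many points. For these posets the problem has a simple answer, which contains S.~Wiegand's theorem.

\begin{theorem}\label{thm:finite}
For a surface poset \(X\) of finite character, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every point \(x\) and every finite set \(F\) of other points, infinitely many curves pass through \(x\) and avoid \(F\).
\item \(X\) is the spectrum of a countable regular UFD containing \(\Q\).
\item \(X\) is the spectrum of a Noetherian ring or of a Krull domain.
\end{enumerate}
\end{theorem}

The elements of \(X_\Lambda\) carry labels, arranged so that the Chinese remainder theorem lowers the largest label in certain principal divisors. This gives the obstruction for well-ordered \(\Lambda\). For the converse we build the ring as a union of finitely generated UFDs, assigning a prime to one element of the poset at a time. Each stage also contains primes that were not prescribed, and these must be matched with elements of \(X_\Lambda\). We make this possible by controlling the units on a distinguished family of curves. From \cite{TVN} we take the plan of meeting countably many requirements in a union of factorial stages and, for Theorem~\ref{thm:finite}, the relation \(t_1\cdots t_r=h\) that splits a prime element. The proofs do not rely on the results of that paper.

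All rings are commutative with identity, and regular rings are Noetherian. We write \(\kappa(P)\) for the residue field at a prime \(P\).

\section{Labelled posets and descent}\label{sec:posets}

Fix a countable linear order \(\Lambda\) with least element \(0\), and adjoin a new largest element \(\infty\).

\subsection{Construction of the poset}

A \emph{configuration of order \(n\)} consists of points, curves, an incidence relation between them, and a label \(\rho(x)\in\Lambda\cup\{\infty\}\) for every point or curve \(x\). It has a distinguished point \(p\) and distinguished curves
\[
 N,\ L_1,\ldots,L_n,\ M_1,\ldots,M_n,
\]
which we call \emph{special}. The initial configuration has order zero and consists of \(p\) and \(N\), with \(p\notin N\), \(\rho(p)=0\), and \(\rho(N)=\infty\).

\begin{definition}\label{def:allowed}
In a configuration of order \(n\), let \(F\) be a finite set of points and let \(\lambda\) be a label. The pair \((F,\lambda)\) is \emph{allowed} if the following hold.
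\begin{enumerate}[label=(A\arabic*)]
\item \(\lambda=\infty\) if and only if \(F\cap N\ne\varnothing\).
\item Suppose that \(\lambda\ne\infty\), and that \(p\in F\) or \(\lambda>0\). Then for each \(1\le m\le n\) there is \(x\in F\cap L_m\) with \(\rho(x)\ge\lambda\), and with \(\rho(x)>\lambda\) if \(F\cap M_m=\varnothing\).
\end{enumerate}
\end{definition}

We enlarge a configuration of order \(n\) by three kinds of moves.
\begin{enumerate}
\item[(P)] Add a point, with any label, that lies on at most one existing curve.
\item[(C)] For an allowed pair \((F,\lambda)\), add a curve of label \(\lambda\) whose set of points is \(F\).
\item[(T)] For every existing curve \(C\), add two points \(q_{C,n+1}\) and \(q'_{C,n+1}\) of label \(\rho(C)\), lying on \(C\) and on no other existing curve. Then add a curve \(L_{n+1}\) whose points are \(p\) and all the \(q_{C,n+1}\), and a curve \(M_{n+1}\) whose points are all the \(q'_{C,n+1}\). Both curves have label \(\infty\), and the order becomes \(n+1\).
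\end{enumerate}

For a countable configuration \(Y\), let \(Y^+\) be obtained by making every possible move (P) and (C) on \(Y\) once, simultaneously; no new point lies on a new curve. The \emph{saturation} of \(Y\) is \(Y\cup Y^+\cup Y^{++}\cup\cdots\). Let \(X^{(0)}\) be the saturation of the initial configuration, and let \(X^{(n+1)}\) be the saturation of the result of applying (T) to \(X^{(n)}\). Put
\[
 X_\Lambda=\{\eta\}\cup\bigcup_{n\ge0}X^{(n)},
\]
with \(\eta\) least and with \(C<x\) when \(x\in C\).

No move changes an incidence between existing elements, and no move adds a common point to two existing curves. A curve added by (C) has finitely many points when it is added. The two curves added by (T) are disjoint, and each meets every earlier curve in at most two points. Thus any two curves have finitely many common points. Every curve has infinitely many points, by (P). Every point \(x\) lies on a curve, because \((\{x,y\},\infty)\) is allowed for \(y\in N\). Hence \(X_\Lambda\) is a two-dimensional surface poset with the given points and curves.

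\begin{lemma}\label{lem:labels}
Let \(C\) be a curve of \(X_\Lambda\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\rho(C)=\infty\) if and only if \(C\cap N\ne\varnothing\).
\item Suppose that \(\rho(C)\ne\infty\), and that \(p\in C\) or \(\rho(C)>0\). Then for every \(m\ge1\) there is \(x\in C\cap L_m\) with \(\rho(x)\ge\rho(C)\), and with \(\rho(x)>\rho(C)\) if \(C\cap M_m=\varnothing\).
\item For all large \(m\), every point of \(C\cap L_m\) has label at most \(\rho(C)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for special curves and follows from (A1) for the others. Let \(n\) be least with \(C\in X^{(n)}\). For \(m\le n\), part (b) follows from (A2). For \(m>n\), the curve \(C\) meets \(M_m\), and
\(\{q_{C,m}\}\subseteq C\cap L_m\subseteq\{p,q_{C,m}\}\).
This proves (c) and the rest of (b).
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:descent}
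If \(X_\Lambda\) is the spectrum of a Noetherian ring or of a Krull domain, then \(\Lambda\) is not well ordered.
\end{proposition}

\begin{proof}
Let \(R\) be the ring, and write \(P_x\) for the prime corresponding to \(x\). After factoring out \(P_\eta\), we may assume that \(R\) is a domain. Under either hypothesis, a nonzero element \(f\) has finitely many minimal primes, all of height one. We call the corresponding curves the curves of \(f\). Put
\[
 \mathcal F=\{f\in P_p: f\equiv1\pmod{P_N}\}.
\]
This set is nonempty because \(P_p\) is maximal and does not contain \(P_N\). The curves of any \(f\in\mathcal F\) avoid \(N\), so their labels lie in \(\Lambda\). Let \(\lambda(f)\) be the largest of these labels.

Given \(f\in\mathcal F\), choose \(m\) so that Lemma~\ref{lem:labels}(c) holds for all curves of \(f\). Since \(L_m\cap M_m=\varnothing\), there is \(e\in P_{L_m}\) with \(1-e\in P_{M_m}\). Set \(f'=f+e(1-f)\). Then
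\[
 f'\equiv f\pmod{P_{L_m}},\qquad
 1-f'=(1-e)(1-f)\in P_{M_m}\cap P_N.
\]
As \(p\in L_m\), we have \(f'\in\mathcal F\), and the curves of \(f'\) avoid \(M_m\).

Choose a curve \(C\) of \(f'\) with \(\rho(C)=\lambda(f')\). If \(\lambda(f')=0\), then all curves of \(f'\) have label \(0\), and we choose \(C\) through \(p\). Lemma~\ref{lem:labels}(b) gives \(x\in C\cap L_m\) with \(\rho(x)>\lambda(f')\). The first congruence shows that \(f\in P_x\), so \(x\) lies on a curve of \(f\). By the choice of \(m\),
\[
 \lambda(f')<\rho(x)\le\lambda(f).
\]
Therefore the nonempty set \(\lambda(\mathcal F)\) has no least element.
\end{proof}

\subsection{Finite subsets}

A finite set \(\Sigma\) of points and curves of a surface poset is \emph{full} if it contains \(C\cap D\) for all distinct curves \(C,D\in\Sigma\). A point outside a full set lies on at most one of its curves. A subset of \(X_\Lambda\) is \emph{admissible of order \(n\)} if it is full, lies in \(X^{(n)}\), and contains \(p\) and all special curves of \(X^{(n)}\).

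\begin{lemma}\label{lem:room}
Let \(\Sigma\) be admissible of order \(n\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every curve of \(\Sigma\) has a point of label \(\infty\) in \(X^{(n)}\setminus\Sigma\).
\item If \(F\subseteq\Sigma\) and \((F,\lambda)\) is allowed in \(X^{(n)}\), then there is a curve \(C\notin\Sigma\) of label \(\lambda\) such that \(C\cap\Sigma=F\) and \(\Sigma\cup\{C\}\) is admissible of order \(n\).
\end{enumerate}
\end{lemma}

\begin{proof}
The set \(\Sigma\) lies in some step \(Y\) of the saturation defining \(X^{(n)}\). Take the element of \(Y^+\) added by the appropriate move.
\end{proof}

\section{Charts and markings}\label{sec:charts}

A \emph{chart} is a finitely generated \(\Q\)-algebra that is a UFD and is regular at every prime of height at most two. For a local ring \((O,\m)\) and a finite tuple \(t\) of indeterminates, put \(O(t)=O[t]_{\m[t]}\).

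We use the following standard facts \cite[Theorems~3.4, 9.5, 15.1, and~20.2]{Matsumura}. A ring whose primes are finitely generated is Noetherian (Cohen). A flat map \(A\to A'\) of Noetherian rings satisfies going down, and \(\hgt Q'=\hgt Q+\hgt(Q'/QA')\) when \(Q'\) lies over \(Q\). A Noetherian domain that becomes a UFD after inverting a set of prime elements is a UFD (Nagata).

\subsection{Elementary extensions}

An \emph{elementary extension} of a chart \(A\) is one of the following algebras \(A'\). Each has a \emph{center}, which is a closed subset of \(\Spec A\).
\begin{enumerate}[label=(E\arabic*)]
\item A polynomial ring \(A[t]\), with empty center.
\item The \emph{deletion} of an ideal \(I=(a_1,\ldots,a_r)\) of height at least two, with center \(V(I)\):
\[
 A'=A[t_1,\ldots,t_r]/(a_1t_1+\cdots+a_rt_r-1).
\]
\item The \emph{pinching} of \(g\) at a height-two prime \(Y=(a_1,\ldots,a_r)\), where \(g\in Y\) and \(g\notin Y^2A_Y\), with center \(V(Y)\):
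\[
 A'=A[u,t_1,\ldots,t_r]/(u^2+a_1^2t_1+\cdots+a_r^2t_r-g).
\]
\end{enumerate}
Deletion is Jouanolou's device \cite{Jouanolou}. Pinching makes the divisor of \(g\) singular above \(Y\).

\begin{lemma}\label{lem:elementary}
Let \(A\to A'\) be an elementary extension.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(A'\) is a chart, is flat over \(A\), and has the same units as \(A\).
\item If the prime \(P\) is outside the center, then \(A'\otimes_AA_P\) is a polynomial ring over \(A_P\), and \(PA'\) is a prime of the same height as \(P\), with local ring of the form \(A_P(t)\).
\item If \(P\) is in the center, then \(PA'=A'\) in case \textup{(E2)}, and \(\sqrt{PA'}\) is the prime \((P,u)\) in case \textup{(E3)}. In the latter case \(Y'=(Y,u)\) has height two and \(g\in Y'^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Case (E1) is clear. In (E2) the \(a_i\) generate the unit ideal of \(A'\), and \(A'[1/a_i]\) is a polynomial ring over \(A[1/a_i]\). In (E3) the ring \(A'\) is free over \(A[t]\). Both extensions are therefore flat.

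If \(P\) is outside the center, some \(a_i\) is a unit of \(A_P\), and the equation can be solved for \(t_i\). By flatness, \(A'/PA'\) embeds in the polynomial ring \(A'\otimes_A\kappa(P)\). This proves (b). If \(P\) is in the center, then \(A'/PA'\) is zero or \((A/P)[u,t]/(u^2)\). Together with the height formula and the defining equation, this proves (c).

Part (b) applies to all primes of height at most one. Thus \(A'\) is a domain, the prime elements of \(A\) remain prime and nonassociated, and inverting them gives a polynomial ring over \(\Frac A\). Hence \(A'\) is a UFD. A unit of \(A'\) lies in \(\Frac A\) and involves no prime element of \(A\), so it is a unit of \(A\).

A prime of \(A'\) of height at most two lies over a prime of height at most two. By (b) and (c), regularity remains to be checked only at \(Y'\). The local ring of \(A[u,t]\) at \((Y,u)\) is regular. Modulo the square of its maximal ideal, the defining equation equals \(-g\), which is nonzero there. So \(A'_{Y'}\) is regular.
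\end{proof}

Let \(h\) be a prime element of \(A\), and let \(Q'\) be a height-two prime of \(A'\) containing \(h\). With \(Q=Q'\cap A\), the height formula leaves two possibilities:
\begin{equation}\label{eq:dichotomy}
 Q=hA,\qquad\text{or}\qquad \hgt Q=2\ \text{ and }\ Q'=\sqrt{QA'}.
\end{equation}
In the first case we call \(Q'\) \emph{horizontal}. The horizontal primes containing \(h\) correspond to the height-one primes of the polynomial ring \(A'\otimes_A\kappa(hA)\).

\subsection{Markings and their limits}

Let \(X\) be a surface poset. When we are not working with \(X_\Lambda\), no curve is special and there is no distinguished point \(p\).

\begin{definition}\label{def:marking}
A \emph{marking} \((\Sigma,A)\) consists of a full set \(\Sigma\subseteq X\), a chart \(A\), and distinct \emph{marked} primes \(P_x\subset A\) for \(x\in\Sigma\). For a point, \(P_x\) has height two. For a curve, \(P_C=g_CA\) with a chosen prime element \(g_C\). We require the following.
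\begin{enumerate}[label=(M\arabic*)]
\item For a curve \(C\) and a point \(x\) of \(\Sigma\), we have \(g_C\in P_x\) if and only if \(x\in C\).
\item Every height-two prime containing \(g_C\) and \(g_D\), with \(C\ne D\), is marked.
\item If \(S\in\Sigma\) is special and \(Y\ne P_p\) is a height-two prime containing \(g_S\), then \((A/g_SA)_Y\) is regular if and only if \(Y\) is unmarked.
\end{enumerate}
An \emph{extension} of \((\Sigma,A)\) is a marking \((\Sigma',A')\) with \(\Sigma\subseteq\Sigma'\) and a flat map \(A\to A'\) that preserves the \(g_C\) and satisfies \(P'_x=P_xA'\) for \(x\in\Sigma\).
\end{definition}

Such a map is injective, and going down gives \(P'_x\cap A=P_x\). We write
\[
 K_C=\kappa(P_C),\qquad O_{C,Y}=(A/g_CA)_Y,\qquad O_{C,x}=O_{C,P_x}.
\]

\begin{lemma}\label{lem:limit}
Let \(\mathcal M\) be a nonempty class of markings. Suppose that every \((\Sigma,A)\in\mathcal M\) has
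\begin{enumerate}[label=\textup{(\alph*)}]
\item for each point or curve \(x\), an extension in \(\mathcal M\) with \(x\in\Sigma'\);
\item for each nonzero ideal \(I\subseteq A\), an extension in \(\mathcal M\) in which all minimal primes of \(IA'\) are marked.
\end{enumerate}
Then \(X\) is the spectrum of a countable regular UFD containing \(\Q\).
\end{lemma}

\begin{proof}
A chart has countably many ideals. Hence there is a sequence of extensions \((\Sigma_s,A_s)\) in \(\mathcal M\) such that every point and curve is eventually marked, and such that (b) is eventually applied to the extension of each nonzero ideal of each \(A_s\). Put \(R=\bigcup_sA_s\), \(Q_x=P_xR\), and \(Q_\eta=0\). Each \(Q_x\) is a finitely generated prime, and it contracts to the marked prime at every stage containing \(x\). By (M1), the map \(x\mapsto Q_x\) is an order embedding.

Let \(Q\) be a prime of \(R\), and choose \(x\) maximal with \(Q_x\subseteq Q\). Suppose that \(Q\ne Q_x\). For large \(s\), the ideal \(I=Q\cap A_s\) satisfies \(IR\supsetneq Q_x\). At some later stage all minimal primes of the extension of \(I\) are marked, and \(Q\) contains one of them, say \(P_y\). Then \(Q_x\subsetneq Q_y\subseteq Q\), a contradiction.

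Thus \(\Spec R\cong X\), and \(R\) is Noetherian by Cohen's theorem. Its height-one primes are principal, so it is a UFD. Since charts are regular in codimension two, the maximal ideal of \(R_{Q_x}\) is generated by \(\hgt Q_x\) elements. So \(R\) is regular.
\end{proof}

\subsection{Three operations}

Let \((\Sigma,A)\) be a marking. In each operation below, the primes already marked are replaced by their extensions.

\begin{enumerate}[label=(O\arabic*)]
\item \emph{Adding a point \(x\notin\Sigma\).} If \(x\) lies on no curve of \(\Sigma\), pass to \(A[s,s']\) and put \(P_x=(s,s')\). Otherwise \(x\) lies on exactly one curve \(C\in\Sigma\). Pass to \(A[s]\) and let \(Y=(g_C,s)\). If \(C\) is not special, put \(P_x=Y\). If it is special, pinch \(g_C\) at \(Y\) and put \(P_x=Y'\). In both of these cases
\begin{equation}\label{eq:generic-point}
 P_x\cap A=P_C.
\end{equation}

\item \emph{Treating an unmarked prime \(Y\) of height at least two.} If \(Y\) has height two and contains \(g_S\) for a special curve \(S\in\Sigma\), pinch \(g_S\) at \(Y\), as (M3) permits. Then choose a point \(x\in S\) outside \(\Sigma\) and put \(P_x=Y'\). In all other cases, delete \(Y\).

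\item \emph{Adding a curve \(C\notin\Sigma\) for which \(\Sigma\cup\{C\}\) is full.} Let \(F=C\cap\Sigma\). Put \(J_x=P_x^2\) for \(x\in F\setminus\{p\}\). If \(p\in F\), choose any ideal \(J_p\) with radical \(P_p\). Write
\[
 J=\prod_{x\in F}J_x=(a_1,\ldots,a_r),\qquad
 g=a_1t_1+\cdots+a_rt_r\in A[t],
\]
where \(J=A\) if \(F\) is empty. For each curve \(D\in\Sigma\), the image of \(g\) in \(K_D[t]\) is a nonzero linear form. Let \(Y_D\) be the height-two prime of \(A[t]\) contracted from \(gK_D[t]\). Pass to \(A[t]\), delete the primes \(Y_D\) in turn, and put \(g_C=g\).
\end{enumerate}

\begin{lemma}\label{lem:operations}
Each operation yields an extension of the marking.
\end{lemma}

\begin{proof}
No marked prime lies in the center of an elementary extension used here. So marked primes extend to primes of the same height, with the same inclusions.

Apply \eqref{eq:dichotomy} to a height-two prime \(Q'\) containing some \(g_D\). If \(Q'\) is horizontal, it contains no other \(g_{D'}\), and \(O_{D,Q'}\) is regular. If \(Q'\) lies over a height-two prime \(Q\) outside the center, then it contains the same elements \(g_{D'}\) as \(Q\), and \(O_{D,Q'}=O_{D,Q}(t)\) is regular exactly when \(O_{D,Q}\) is. The only other possibility is a prime \(Y'\) produced by pinching \(g_S\). This prime is marked, it contains no other \(g_D\), and \(O_{S,Y'}\) is not regular by Lemma~\ref{lem:elementary}(c). These remarks prove the lemma for (O1) and (O2).

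In (O3), the coefficients of \(g\) have no common factor, so \(g\) is prime. We have \(g\in P_xA[t]\) exactly when \(J\subseteq P_x\), that is, when \(x\in F\). Let \(Q'\) be a height-two prime of \(A[t]\) containing \(g\), and let \(Q=Q'\cap A\). If \(\hgt Q=2\), then \(Q'=QA[t]\), so \(Q=P_x\) with \(x\in F\); moreover \(g\in Q'^2\) if \(x\ne p\). On the other hand, \(J\) lies in no prime of smaller height, so
\begin{equation}\label{eq:hyperplane}
 A_Q[t]/(g)\text{ is a polynomial ring over }A_Q
 \quad\text{whenever }\hgt Q\le1.
\end{equation}
In this case \(A[t]/(g)\) is regular at \(Q'\), and \(g_D\in Q'\) forces \(Q'=Y_D\). The primes \(Y_D\) are deleted. The preceding paragraph, applied to these deletions and to all curves including \(C\), now gives (M1)--(M3).
\end{proof}

\section{Units and weights on special curves}\label{sec:units}

In this section \(X=X_\Lambda\), and \((\Sigma,A)\) is a marking with \(p,N\in\Sigma\).

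\subsection{Unit groups}

Let \(\cT\) be a set of special curves of \(\Sigma\) with \(N\in\cT\). Let \(B\) be a set of points of \(X\) with \(p\in B\) and \(B\cap N=\varnothing\). We call the primes \(P_x\) with \(x\in B\cap\Sigma\) \emph{excluded}. Define
\[
 U(\cT,B)\subseteq\prod_{S\in\cT}K_S^\times
\]
to be the group of families \(f=(f_S)\) with the following property. At every height-two prime \(Y\) that is not excluded, the elements \(f_S\) with \(g_S\in Y\) are units of the rings \(O_{S,Y}\), and they have the same residue in \(\kappa(Y)\).

If \(h\in A\) is divisible by no \(g_S\) with \(S\in\cT\), let \([h]\) be the family of its images. It lies in \(U(\cT,B)\) exactly when every height-two prime containing \(h\) and one of these \(g_S\) is excluded. We compare the groups of a marking and of an extension through the inclusions of the fields \(K_S\).

\begin{proposition}\label{prop:units}
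\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Operation \textup{(O1)} does not change \(U(\cT,B)\). Neither does \textup{(O2)}, provided that it marks no new point of \(B\).
\item Operation \textup{(O3)} does not change \(U(\cT,B)\) if some point of \(F\setminus B\) lies on a curve of \(\cT\). Otherwise the new group is \(U(\cT,B)\times[g]^{\Z}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Only height-two primes containing some \(g_S\), with \(S\in\cT\), matter in this proof. The definition of the group makes sense for any finite set of excluded primes. We first claim that an elementary extension \(A\to A'\) does not change the group if it deletes only excluded primes, and if the excluded primes of \(A'\) are those lying over excluded primes of \(A\).

Indeed, a rational function over \(K_S\) that is a unit at every horizontal prime belongs to \(K_S\). If \(Q'=\sqrt{QA'}\) as in \eqref{eq:dichotomy}, then \(O_{S,Q}\to O_{S,Q'}\) is faithfully flat. An element of \(K_S\) is therefore a unit of one of these rings exactly when it is a unit of the other. Since \(\kappa(Q)\subseteq\kappa(Q')\), equality of residues is also unaffected. This proves the claim. It covers (O2), and it covers (O1) unless \(x\in B\) and \(x\) lies on a curve of \(\cT\).

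In that remaining case of (O1), and in (O3), the claim lets us compute the new group in \(A[s]\) or \(A[t]\), with \(Y\) or the \(Y_D\) added to the excluded primes. The conditions at the other horizontal primes show that a member of the new group has the form
\[
 f_S=c_Ss^{i_S}\quad\text{or}\quad f_S=c_Sg^{i_S}
 \qquad(c_S\in K_S^\times,\ i_S\in\Z),
\]
respectively. Each \(S\in\cT\setminus\{N\}\) meets \(N\) at a point of \(\Sigma\setminus B\), where \(f_S\) and \(f_N\) have the same nonzero residue. The \(A\)-automorphism that doubles the variables preserves the prime of this point. It multiplies the two residues by \(2^{i_S}\) and \(2^{i_N}\). Hence all \(i_S\) have a common value \(i\). In (O1) we have \(x\notin N\), so \(i=i_N=0\), and (a) follows.

For (b), suppose that \(x\in F\setminus B\) lies on \(S\in\cT\) and that \(i\ne0\). Replacing \(f\) by its inverse, assume \(i>0\). Let \(\mathfrak n\) be the maximal ideal of \(O=O_{S,x}\), formed in the old chart. As \(x\ne p\), we have \(JO=\mathfrak n^2\). Multinomial coefficients are units, so the content ideal of \(g^i\in O[t]\) is \(\mathfrak n^{2i}\). Write \(c_S=a/b\) with \(a,b\in O\). Since \(c_Sg^i\) is a unit of \(O(t)\), there is an equation
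\[
 ag^iH=bH'
\]
with \(H,H'\in O[t]\) of unit content. By the Dedekind--Mertens lemma, multiplication by a polynomial of unit content preserves content ideals. Thus \(a\mathfrak n^{2i}=bO\). It follows that \(\mathfrak n\) is invertible and \(O\) is regular, contrary to (M3). So \(i=0\) and the group is unchanged.

If there is no such point \(x\), then \([g]\) belongs to the new group, and \(f[g]^{-i}\) belongs to the old one. The product is direct because \(g\) is not constant in \(K_N[t]\).
\end{proof}

\begin{lemma}\label{lem:new-units}
Suppose that \(A^\times=\Q^\times\), and add a curve \(C\) by \textup{(O3)}. If \(f\in K_C^\times\) is a unit at every unmarked height-two prime containing \(g_C\), then
\[
 f=c\prod_Dg_D^{e_D}\qquad(c\in\Q^\times,\ e_D\in\Z),
\]
where \(D\) ranges over the curves of \(\Sigma\).
\end{lemma}

\begin{proof}
As in the preceding proof, \(f\) descends through the deletions to the fraction field of \(A[t]/(g)\). It is a unit at every height-two prime of \(A[t]\) containing \(g\), except possibly the \(Y_D\) and the \(P_xA[t]\). Taking \(Q=0\) in \eqref{eq:hyperplane} shows that \(f\in\Frac A\). Taking for \(Q\) an unmarked prime of height one shows that \(f\) is a unit of \(A_Q\). The result follows by unique factorization.
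\end{proof}

\subsection{Weights at the distinguished point}

A \emph{weight} on a curve \(C\in\Sigma\) through \(p\) is a homomorphism
\[
 \delta=\gamma_1v_1+\cdots+\gamma_kv_k\colon K_C^\times\to\Q,
\]
where \(k\ge1\), the \(\gamma_j\) are positive rationals, and the \(v_j\) are integer-valued valuations dominating \(O_{C,p}\). For \(h\in A\setminus P_C\) we have
\begin{equation}\label{eq:positive}
 \delta(h)>0\ \text{ if }h\in P_p,\qquad
 \delta(h)=0\ \text{ if }h\notin P_p.
\end{equation}
Every elementary extension in our operations replaces \(O_{C,p}\) by a ring \(O_{C,p}(t)\). We always extend weights by the Gauss rule, which gives a polynomial in \(t\) the least \(v_j\)-value of its coefficients. The extended valuations dominate \(O_{C,p}(t)\).

\begin{lemma}\label{lem:weights}
Consider \textup{(O3)} with \(p\in F\). Let \(C_1,\ldots,C_k\) be distinct curves of \(\Sigma\) through \(p\), where \(k\ge0\), and put \(g_i=g_{C_i}\).
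\begin{enumerate}[label=\textup{(\alph*)}]
\item Given weights \(\delta_i\) on \(C_i\), one can choose \(J_p\) so that \(\delta_1(g)=\cdots=\delta_k(g)\).
\item Given positive rationals \(b_i\), one can choose \(J_p\) so that the new curve has a weight \(\delta\) with \(\delta(g_i)=b_i\) for all \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(k=0\), take \(J_p=P_p\); the normalization of the local ring of the new curve at \(p\) supplies a weight. Assume \(k\ge1\). Let \((O,\m)\) be the local ring \(A_{P_p}\), and choose \(z\in P_p\) divisible by no \(g_i\). In both parts \(J_p\) will be the contraction of \(hO+\m^K\), for a suitable \(h\in\m\) and a large integer \(K\). Then \(JO=hO+\m^K\).

(a) Choose positive integers \(e_i\) such that \(e_i\delta_i(z)\) does not depend on \(i\). After multiplying them by a common factor, we have
\(z^{e_i}\in(g_i,\prod_{j\ne i}g_j)O\), since this ideal contains a power of \(\m\). Choose a multiple \(h_i\) of \(\prod_{j\ne i}g_j\) congruent to \(z^{e_i}\) modulo \(g_i\), and put \(h=\sum_ih_i\). Then \(h\equiv z^{e_i}\pmod{g_i}\) for every \(i\). For a valuation \(v\) occurring in \(\delta_i\), the value \(v(g)\) is the least value of an element of \(JO_{C_i,p}\). For large \(K\) this is \(e_iv(z)\). Hence \(\delta_i(g)=e_i\delta_i(z)\).

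(b) Put \(h=g_1\cdots g_k\) and \(\ell=\length O/(h,z)\). Choose \(e\ge1\) with \(z^e\in(g_i,g_j)O\) for all \(i\ne j\). Take \(K>e\ell\) so large that \(\m^K\subseteq\m(h,z)\).

Each coefficient of \(g\) is congruent modulo \(\m^K\) to a multiple of \(h\). At least one multiplier is a unit, since otherwise \(h\in\m(h,z)\), which is impossible for a system of parameters. Thus in \(O(t)\) the element \(g\) is congruent modulo \(\m(h,z)\) to a unit times \(h\). Nakayama's lemma gives \((g,z)=(h,z)\) in \(O(t)\). Also \(g\in(g_i,\m^K)O(t)\). The one-dimensional local domain \(E=O(t)/(g)\) therefore satisfies
\[
 \length E/zE=\ell,\qquad \length E/g_iE\ge K.
\]

The normalization of \(E\) is finite, and \(\length E/fE=\sum_vd_v\,v(f)\) for \(0\ne f\in E\). Here \(v\) runs through the discrete valuations at the maximal ideals of the normalization, and \(d_v\) is the residue degree \cite[Example~1.2.3]{Fulton}. So for each \(i\) one of these valuations, say \(v_i\), satisfies
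\[
 v_i(g_i)\ge(K/\ell)\,v_i(z)>e\,v_i(z).
\]
For \(j\ne i\), the relation \(z^e\in(g_i,g_j)\) then forces \(v_i(g_j)\le e\,v_i(z)\). The rational matrix \(T_{ij}=v_i(g_j)/v_i(g_i)\) thus has diagonal entries one and other entries in \([0,e\ell/K]\). As \(K\to\infty\) it tends to the identity. For large \(K\), the system \(\sum_i\gamma_iT_{ij}=b_j\) therefore has a positive rational solution. Take \(\delta=\sum_i\gamma_iv_i/v_i(g_i)\), and extend it through the deletions.
\end{proof}

\section{Factorial realization}\label{sec:realization}

\begin{theorem}\label{thm:realization}
If \(\Lambda\) is not well ordered, then \(X_\Lambda\) is the spectrum of a countable regular UFD containing \(\Q\).
\end{theorem}

We prove this by exhibiting a class of markings to which Lemma~\ref{lem:limit} applies.

\subsection{Balanced markings}

Fix a sequence \(\lambda_1>\lambda_2>\cdots\) in \(\Lambda\), and put
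\[
 G=\{\lambda\in\Lambda\cup\{\infty\}:\lambda\ge\lambda_i\text{ for some }i\}.
\]
Then \(\infty\in G\) and \(0\notin G\), and every finite subset of \(G\) lies strictly above some \(\lambda_i\). For a marking containing the curves involved, put
\begin{align*}
 U&=U(\{N\},\{p\}),\\
 U_m&=U\bigl(\{N,L_m\},\{x\in L_m:\rho(x)\notin G\}\bigr),\\
 W_m&=U\bigl(\{N,L_m,M_m\},\{x\in L_m:\rho(x)=0\}\bigr).
\end{align*}
These sets of points contain \(p\). They avoid \(N\) because the only point of \(L_m\cap N\) has label \(\infty\). The projection \(f\mapsto f_N\) maps \(U_m\) and \(W_m\) to \(U\). If a curve \(C\in\Sigma\) has \(\rho(C)\ne\infty\), then \(C\) avoids \(N\), so the image of \(g_C\) in \(K_N\) lies in \(U\) by (M1) and (M2).

\begin{definition}\label{def:balanced}
A marking \((\Sigma,A)\) is \emph{balanced of order \(n\)} if \(\Sigma\) is admissible of order \(n\), \(A^\times=\Q^\times\), and there are weights \(\delta_m\) on \(L_m\) for \(1\le m\le n\) and a homomorphism \(\varphi\colon U\to\Q\) vanishing on \(\Q^\times\), such that:
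\begin{enumerate}[label=(B\arabic*)]
\item \(\varphi(f_N)=\delta_m(f_{L_m})\) for all \(f\in U_m\) and \(1\le m\le n\);
\item \(\varphi(f_N)=0\) for all \(f\in W_m\) and \(1\le m\le n\);
\item for every curve \(C\in\Sigma\) with \(\rho(C)\notin G\), we have \(\varphi(g_C)>0\) if \(p\in C\), and \(\varphi(g_C)=0\) if \(p\notin C\).
\end{enumerate}
\end{definition}

Condition (B3) forces every element of \(P_p\) congruent to \(1\) modulo \(P_N\) to acquire a curve with label in \(G\). The descent of Proposition~\ref{prop:descent} thus stays inside \(G\), where it can continue indefinitely.

There is a balanced marking of \(\{p,N\}\): take \(A=\Q[s,s']\), \(P_p=(s,s')\), and \(g_N=s-1\). Here \(U=\Q^\times\) and \(\varphi=0\).

By Proposition~\ref{prop:units}(a), a balanced marking of order \(n\) remains balanced under (O1) for any point of \(X^{(n)}\). It also remains balanced under (O2) if the new point, when one is needed, is chosen in \(X^{(n)}\) with label \(\infty\). Lemma~\ref{lem:room}(a) provides such a point, and we always make this choice below.

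\subsection{Prescribed curves}

\begin{lemma}\label{lem:prescribed}
Let \((\Sigma,A)\) be balanced of order \(n\), and let \(C\in X^{(n)}\setminus\Sigma\) be a curve such that \(\Sigma\cup\{C\}\) is full. Then \(C\) can be added by \textup{(O3)} so that the result is balanced.
\end{lemma}

\begin{proof}
The set \(F=C\cap\Sigma\) contains all points of \(C\) on the special curves of \(\Sigma\). If \(\rho(C)=\infty\), then \(F\) meets \(N\). By Proposition~\ref{prop:units}(b), none of the groups changes, and (B3) imposes no new condition.

Suppose that \(\rho(C)\ne\infty\). Then \(U\) is replaced by \(U\times g^{\Z}\), and we must define \(\varphi(g)\). If \(p\notin C\), put \(\varphi(g)=0\). If \(p\in C\), choose \(J_p\) by Lemma~\ref{lem:weights}(a) for \(L_1,\ldots,L_n\), and let \(\varphi(g)\) be the common value of the \(\delta_m(g)\); for \(n=0\), put \(\varphi(g)=1\). By \eqref{eq:positive}, condition (B3) holds and \(\varphi(g)=\delta_m(g)\) for all \(m\). This gives (B1), since the new group \(U_m\) lies in the old one times \([g]^{\Z}\).

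If \(W_m\) changes, then \(C\) avoids \(M_m\) and all points of \(C\cap L_m\) have label \(0\). By Lemma~\ref{lem:labels}(b), this forces \(p\notin C\). So \(\varphi(g)=0\), and (B2) holds.
\end{proof}

\begin{lemma}\label{lem:next-order}
A balanced marking of order \(n\) has a balanced extension of order \(n+1\).
\end{lemma}

\begin{proof}
Let the marking be \((\Sigma,A)\). Write \(L,M,q_D,q'_D\) for \(L_{n+1},M_{n+1},q_{D,n+1},q'_{D,n+1}\), where \(D\) ranges over the curves of \(\Sigma\).

Add the points \(q_D\) by (O1), and then add \(L\) by (O3). Choose \(J_p\) by Lemma~\ref{lem:weights}(b), applied to the curves \(D\) through \(p\) with \(\rho(D)\notin G\) and to the positive numbers \(\varphi(g_D)\). By (B3) and \eqref{eq:positive}, the resulting weight \(\delta_{n+1}\) on \(L\) satisfies
\begin{equation}\label{eq:match}
 \delta_{n+1}(g_D)=\varphi(g_D)\qquad\text{whenever }\rho(D)\notin G.
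\end{equation}
Let \(A_1\) be the chart reached so far. Next add the points \(q'_D\), and finally add \(M\). All intermediate sets are full, and the final set is admissible of order \(n+1\).

Both new curves meet \(N\). By Proposition~\ref{prop:units}, the groups \(U\), \(U_m\), and \(W_m\) with \(m\le n\) do not change, and \(U_{n+1}\) does not change after \(A_1\). The new curves have label \(\infty\). It remains to check (B1) and (B2) for \(m=n+1\).

Let \(f\in U_{n+1}\), computed in \(A_1\). Lemma~\ref{lem:new-units} shows that \(f_L\) is the image of a product
\[
 w=c\prod_Dg_D^{e_D}\qquad(c\in\Q^\times).
\]
Among these factors only \(g_D\) vanishes at \(q_D\). If \(\rho(D)\in G\), then \(q_D\) is not excluded, so \(e_D=0\). Thus \(w\) involves only curves with label outside \(G\), and it defines an element of \(U\). The elements \(w\) and \(f_N\) of \(U\) have the same residue at \(q_N\). But \(U\) lies in \(\Frac(A/g_NA)\), and this field embeds in \(\kappa(P_{q_N})\) by \eqref{eq:generic-point}. Hence \(f_N=w\), and \eqref{eq:match} gives (B1).

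Now let \(f\in W_{n+1}\). None of the points \(q'_D\) is excluded. The same argument on \(M\) gives \(f_M=cg_L^e\) with \(c\in\Q^\times\). The field \(\Frac(A_1/g_NA_1)\) contains \(f_N\) and embeds in \(\kappa(P_{q'_N})\), so \(f_N=cg_L^e\). At \(q_N\) the function \(f_N\) is a unit and \(g_L\) vanishes. Therefore \(e=0\) and \(\varphi(f_N)=0\).
\end{proof}

\subsection{Unmarked prime elements}

\begin{lemma}\label{lem:unmarked}
Let \((\Sigma,A)\) be balanced of order \(n\), and let \(h\) be a prime element with \(hA\) unmarked. There is a balanced extension, obtained by elementary extensions, in which \(hA'\) is marked.
\end{lemma}

\begin{proof}
Only finitely many height-two primes contain both \(h\) and some \(g_D\). Apply (O2) to those that are unmarked, and keep the notation \((\Sigma,A)\). The element \(h\) is still prime. By \eqref{eq:dichotomy}, every height-two prime containing \(h\) and some \(g_D\) is now marked. Let \(F\) be the set of points \(x\in\Sigma\) with \(h\in P_x\).

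It suffices to find a label \(\lambda\) such that \((F,\lambda)\) is allowed and such that, if \(\lambda\notin G\),
\begin{equation}\label{eq:sign}
 \varphi(h)>0\ \text{ when }p\in F,\qquad
 \varphi(h)=0\ \text{ when }p\notin F.
\end{equation}
Indeed, Lemma~\ref{lem:room}(b) then supplies a curve \(C\), which is not special. Setting \(g_C=h\) gives a balanced marking of \(\Sigma\cup\{C\}\) with the same chart and the same groups.

If \(F\) meets \(N\), take \(\lambda=\infty\). Otherwise the image of \(h\) lies in \(U\), so \(\varphi(h)\) is defined.

Suppose that \eqref{eq:sign} holds. Take \(\lambda=0\). Condition (A2) has to be checked only when \(p\in F\), and then \(\varphi(h)>0\). If \(F\) meets \(M_m\), the point \(p\) satisfies (A2). If \(F\) avoids \(M_m\), then \(F\cap L_m\) has a point of positive label; otherwise \([h]\in W_m\), and (B2) would give \(\varphi(h)=0\).

Suppose that \eqref{eq:sign} fails. For each \(m\le n\), the set \(F\cap L_m\) has a point \(x_m\) with label in \(G\). Otherwise \([h]\in U_m\), so \(\varphi(h)=\delta_m(h)\) by (B1), and \eqref{eq:positive} would give \eqref{eq:sign}. Choose \(\lambda=\lambda_i\) strictly below all the labels \(\rho(x_m)\). Then \(\lambda\in G\) and \((F,\lambda)\) is allowed.
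\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
We verify the hypotheses of Lemma~\ref{lem:limit} for the class of balanced markings. To mark a given \(x\), first use Lemma~\ref{lem:next-order} to reach an order \(n\) with \(x\in X^{(n)}\). If \(x\) is an unmarked point, apply (O1). If it is an unmarked curve, add by (O1) its finitely many missing intersection points with the marked curves, and apply Lemma~\ref{lem:prescribed}.

Let \(I\ne0\) have minimal primes \(Q_1,\ldots,Q_k\). By Lemma~\ref{lem:elementary}, after any sequence of elementary extensions each \(\sqrt{Q_jA'}\) is a nonzero prime or the unit ideal. Treat \(j=1,\ldots,k\) in turn. If \(\sqrt{Q_jA'}\) is an unmarked prime, apply Lemma~\ref{lem:unmarked} or (O2), according to its height. Marked primes stay marked, so at the end \(\sqrt{IA'}\) is a finite intersection of marked primes.
\end{proof}

\section{Splitting prime elements}\label{sec:splitting}

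We now let \(X\) be any surface poset, with no special curves. The hypothesis of the next theorem is a weak form of R.~Wiegand's main axiom for \(\Spec\Z[x]\) \cite{RWiegand}. The splitting in its proof is adapted from \cite[Theorem~6.4]{TVN}.

\begin{theorem}\label{thm:splitting}
Suppose that for every full set \(\Sigma\subseteq X\) and every point \(x\in\Sigma\) there is a curve \(C\notin\Sigma\) such that \(C\cap\Sigma=\{x\}\) and \(\Sigma\cup\{C\}\) is full. Then \(X\) is the spectrum of a countable regular UFD containing \(\Q\).
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:limit} to the class of all markings, which contains \((\varnothing,\Q)\). Hypothesis (a) follows from (O1) and (O3).

\emph{One prime element.}
Let \(hA\) be an unmarked prime of height one. We construct an extension in which all minimal primes of \(h\) are marked and all other height-one primes of \(A\) extend to primes. First delete the unmarked height-two primes that contain \(h\) and some \(g_D\). Let \(x_1,\ldots,x_r\) be the marked points whose primes contain \(h\). If \(r=0\), pass to \(A[1/h]\). Otherwise put
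\[
 E=A[t_1,\ldots,t_r]/(t_1\cdots t_r-h).
\]
This ring is free over \(A\) on the monomials not divisible by \(t_1\cdots t_r\). If a prime \(P\) of \(A\) does not contain \(h\), then \(E\otimes_A\kappa(P)\) is a Laurent polynomial ring, so \(PE\) is prime by flatness. If \(h\in P\), then \(PE\) is the intersection of the distinct primes \((P,t_j)\), which have the same height as \(P\). In particular, \(E\) is a domain and each \(t_j\) is a prime element.

Inverting all but one of the \(t_j\) gives a Laurent polynomial ring over \(A\). Hence \(E\) is a UFD, and it is regular at each prime of height at most two that contains at most one \(t_j\). The other primes of height at most two are the primes \((t_i,t_j)\) with \(i\ne j\), which have height two and two generators. So \(E\) is a chart.

Delete the primes \((t_i,t_j)\) and \((P_{x_i},t_j)\) for all \(i\ne j\), obtaining \(A'\). Flat extension commutes with finite intersections, so
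\(P_{x_i}A'=(P_{x_i},t_i)A'\) is prime. By hypothesis we can choose new curves \(C_1,\ldots,C_r\) successively, with \(C_i\cap\Sigma=\{x_i\}\), keeping the set full. Put \(g_{C_i}=t_i\). Then (M1) holds.

For (M2), consider a height-two prime of \(E\) containing the equations of two marked curves. If these are \(t_i\) and \(t_j\), the prime has been deleted. Otherwise its contraction to \(A\) contains some \(g_D\) together with \(h\) or another \(g_{D'}\). The contraction is then a marked prime \(P_x\) of height two, and the prime is minimal over \(P_xE\). It has therefore been marked or deleted.

\emph{An arbitrary ideal.}
Given \(I\ne0\), apply the first step in turn to its unmarked minimal primes of height one. By flatness, every minimal prime of the extended ideal lies over a minimal prime of \(I\) of the same height. So those of height one are now marked. Deleting the remaining unmarked minimal primes gives hypothesis (b).
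\end{proof}

\section{Descriptive complexity and consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:realization} shows that (i) implies (ii). A regular UFD is both Noetherian and Krull. By Proposition~\ref{prop:descent}, each of (iii) and (iv) implies (i).

For continuity, name each point or curve of \(X_\Lambda\) by a finite expression that records the step and the kind of move that added it, its label, and the names of the finitely many earlier elements that specify it. The special curves and the elements \(p\) and \(\eta\) keep their own names. These expressions lie in a countable set that does not depend on \(\Lambda\). Whether an expression names an element, and whether two named elements are incident, is decided by finitely many comparisons in \(\Lambda\). Fix an enumeration of all expressions and list the valid ones in that order. This identifies \(X_\Lambda\) with \(\N\) and makes its order relation a continuous function of \(\Lambda\).
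\end{proof}

\begin{lemma}\label{lem:analytic}
The partial orders on \(\N\) that are two-dimensional Noetherian spectra form an analytic set.
\end{lemma}

\begin{proof}
We claim that a two-dimensional poset \(X\) on \(\N\) is a Noetherian spectrum if and only if there are a countable ring \(R\) and finitely generated primes \(P_x\subset R\) with the following properties. The map \(x\mapsto P_x\) is an order embedding, and every finitely generated proper ideal \(I\) contains a finite product of primes \(P_x\) that contain \(I\).

Assume these properties and let \(Q\) be a prime of \(R\). Taking \(I=0\) shows that \(Q\) contains some \(P_x\); choose \(x\) maximal. If \(f\in Q\setminus P_x\), then taking \(I=P_x+fR\) contradicts maximality. So \(\Spec R\cong X\), and \(R\) is Noetherian by Cohen's theorem.

Conversely, a Noetherian ring with spectrum \(X\) has all these properties except possibly countability. Fix generators for its primes, and pass to a countable elementary subring containing them. For given generators of \(I\) and a given list of primes, each required assertion is a first-order statement about finitely many elements. So the subring has the same properties.

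The ring \(R\) is infinite, so we may take its underlying set to be \(\N\). The conditions on the order, the ring operations, and the generators are then Borel. The set in question is the projection of this Borel set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kaplansky}]
The linear orders on \(\N\) that are not well ordered form a complete analytic set \cite[\S27.C]{Kechris}. Adjoining a least element shows that the same holds among orders with least element \(0\). For each listed class of rings, Theorem~\ref{thm:main} expresses this set as a continuous preimage of the set of two-dimensional spectra. The latter is therefore not coanalytic. For Noetherian rings it is complete analytic by Lemma~\ref{lem:analytic}. Finally, the models on \(\N\) of a sentence of \(L_{\omega_1\omega}\) form a Borel set \cite[\S16.C]{Kechris}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
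Assume (i), and let \(x\) be a point of a full set \(\Sigma\). Let \(F\) consist of the points other than \(x\) that belong to \(\Sigma\) or lie on a curve of \(\Sigma\). This set is finite. A curve outside \(\Sigma\) that passes through \(x\) and avoids \(F\) satisfies the hypothesis of Theorem~\ref{thm:splitting}. This proves (ii), which implies (iii).

Assume (iii); as before, the ring may be taken to be a domain. Given \(x\), \(F\), and finitely many curves \(C_i\), prime avoidance gives a nonzero \(f\in P_x\) outside all \(P_{C_i}\) and all \(P_y\) with \(y\in F\). A minimal prime of \(f\) inside \(P_x\) has height one. It gives a curve through \(x\) that avoids \(F\) and differs from every \(C_i\). This proves (i).
\end{proof}

The posets \(X_\alpha\), for countably infinite ordinals \(\alpha\), give counterexamples to the sufficiency of every coanalytic list of necessary conditions.

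\begin{corollary}\label{cor:ordinals}
Let \(\mathcal P\) be an isomorphism-invariant coanalytic property of countable posets that holds for the spectrum of every countable two-dimensional regular UFD. For every sufficiently large countable ordinal \(\alpha\), the poset \(X_\alpha\) has property \(\mathcal P\) and is the spectrum of a domain, but of no Noetherian ring and of no Krull domain.
\end{corollary}

\begin{proof}
The orders \(\Lambda\) for which \(X_\Lambda\) fails \(\mathcal P\) form an analytic set. By Theorem~\ref{thm:main} they are all well ordered. The order types in an analytic set of well-orders are bounded by a countable ordinal \cite[\S31.A]{Kechris}. For larger \(\alpha\), apply Hochster's theorem and Proposition~\ref{prop:descent}.
\end{proof}

The rings of Theorem~\ref{thm:realization} are Noetherian of dimension two, so they all have the dimension sequence \(a_n=n+2\). They are not excellent: by (M3), the one-dimensional domain \(R/g_NR\) is singular at each of its infinitely many maximal ideals, so its regular locus is not open. We do not know whether Corollary~\ref{cor:kaplansky} holds for excellent rings, or whether it has an analogue for local rings of dimension three.

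\begin{thebibliography}{99}
\footnotesize

\bibitem{Colbert}
C.~H. Colbert, \emph{On two-dimensional semi-local Noetherian spectra}, arXiv:1801.02758 (2018).

\bibitem{ColbertLoepp}
C.~H. Colbert and S.~Loepp, \emph{Every finite poset is isomorphic to a saturated subset of the spectrum of a Noetherian UFD}, arXiv:2206.02867 (2022).

\bibitem{FRW}
M.~Foreman, D.~J. Rudolph, and B.~Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. (2) \textbf{173} (2011), 1529--1586.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{HeinzerWiegand}
W.~Heinzer and S.~Wiegand, \emph{Prime ideals in two-dimensional polynomial rings}, Proc. Amer. Math. Soc. \textbf{107} (1989), 577--586.

\bibitem{Heitmann}
R.~C. Heitmann, \emph{Examples of noncatenary rings}, Trans. Amer. Math. Soc. \textbf{247} (1979), 125--136.

\bibitem{Hochster}
M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

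\bibitem{Jouanolou}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, in Algebraic K-Theory I, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Lewis}
W.~J. Lewis, \emph{The spectrum of a ring as a partially ordered set}, J. Algebra \textbf{25} (1973), 419--434.

\bibitem{Li}
X.~Li, \emph{Which posets are spectra of Noetherian rings? The case of height at most one}, arXiv:2610.33675 (2026).

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{McAdam}
S.~McAdam, \emph{Saturated chains in Noetherian rings}, Indiana Univ. Math. J. \textbf{23} (1974), 719--728.

\bibitem{TVN}
V.-H. Tran, T.~N. Vo, and T.~M. Nguyen, \emph{Bouvier's conjecture and dimension sequences of unique factorization domains}, arXiv:2609.01887 (2026).

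\bibitem{RWiegand}
R.~Wiegand, \emph{The prime spectrum of a two-dimensional affine domain}, J. Pure Appl. Algebra \textbf{40} (1986), 209--214.

\bibitem{WW}
R.~Wiegand and S.~Wiegand, \emph{Prime ideals in Noetherian rings: a survey}, in Ring and Module Theory, Birkh\"auser, 2010, 175--193.

\bibitem{SWiegand}
S.~Wiegand, \emph{Intersections of prime ideals in Noetherian rings}, Comm. Algebra \textbf{11} (1983).

\end{thebibliography}

\end{document}
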